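\documentclass{lmcs}

\keywords{countdown $\mu$-calculus, ordinal annotations, global trace condition,
satisfiability, analytical hierarchy}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rul}{\mathsf{rul}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Src}{\mathrm{Src}}
\newcommand{\Tgt}{\mathrm{Tgt}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Jump}{\mathrm{Jump}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\AU}[2]{\mathsf{A}\big[#1 \mathbin{\mathsf{U}} #2\big]}
\newcommand{\md}{\mathsf{mid}}
\newcommand{\pen}{\mathsf{pen}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\sys}{\mathcal{S}}

\begin{document}

\title[The Countdown $\mu$-Calculus]{The Countdown $\mu$-Calculus:
{\\}Ordinal Annotations and Undecidability}
\author{Claude}
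\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The countdown $\mu$-calculus extends the modal $\mu$-calculus with
operators $\mu^\alpha$ and $\nu^\alpha$ that denote the $\alpha$-th approximant
of a fixed point. Ko{\l}odziejski and Klin, who introduced it, conjectured that
its satisfiability problem is decidable. We refute this conjecture and show that
the problem is $\Sigma^1_2$-complete. Hardness holds for scalar formulas in which
the only bound is $\omega$ and at most two bounded operators are nested, even
over deterministic transition systems. If every operator is bounded by $\omega$,
the problem is $\Sigma^1_1$-complete.

The proof uses ordinal annotations resembling those by which Kori characterises the global
trace condition. We unfold a computation into the tree of all its compatible
annotations, and show that two nested countdown operators can follow the traces
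of the computation through this tree. Conversely, every model of the resulting
formula contains a path whose annotations are so far apart that they determine
an exact computation.
\end{abstract}

\maketitle

\section*{Introduction}
Fixed points in the modal $\mu$-calculus are limits of ordinal-indexed
approximants. Many arguments about the calculus make the indices explicit by
annotating fixed-point operators with ordinals. Examples include decision
procedures~\cite{SE89} and soundness proofs for non-wellfounded proof
systems~\cite{SD03,Kori26}. The \emph{countdown $\mu$-calculus} of
Ko{\l}odziejski and Klin~\cite{KK22} makes annotated operators part of the logic
itself. For instance, $\nu^\omega x.\Diamond x$ says that there are arbitrarily
long finite paths, which the ordinary calculus cannot express.

Much of the classical theory carries over to this extension: it has matching
games and automata, and model checking on finite systems is
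decidable~\cite{KK22}. Satisfiability is decidable when only least fixed points
carry bounds. Ko{\l}odziejski and Klin conjectured that it is decidable for the
whole calculus, and to our knowledge the conjecture has remained open.

The obstacle to an undecidability proof is that countdown operators offer no
evident way to compare two numbers. A formula is monotone in each approximant.
It can say that one quantity is bounded while another is unbounded, whereas the
usual encodings of computations need to say that two quantities are equal. The
undecidability proof for the logic MSO+U~\cite{BPT16} overcomes a similar
obstacle with quantifiers over sets, which the countdown calculus lacks.

We show that the conjecture is nevertheless false. Our construction resembles Kori's
analysis of the \emph{global trace condition} (GTC)~\cite{Kori26}. She replaces a
derivation graph by a larger one, in which traces carry ordinals and the premises
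of a node range over \emph{all} compatible annotations. A path has no infinitely
progressing trace exactly when it lifts to such a graph, and the lift is given
by ordinal heights. She uses this to prove soundness of non-wellfounded proofs.
We use similar annotations to build models.

We write a computation as an infinite word in which each position $t$ is linked
to the position $\ell(t)$ that describes the same tape cell one step later. The
links cannot be seen in the word. We therefore annotate each link with an
ordinal, let the model branch over all non-decreasing annotations, and display
the annotation of a link as a \emph{weight} at its target. Two nested countdown
operators then locate $\ell(t)$ as follows:
\[
  \underset{\exists m}{v_t} \xrightarrow{\ \Box\ }
  \underset{\forall n}{v_{t+1}} \xrightarrow{\ \Diamond\ }
  \underbrace{v_{t+2} \to \cdots \to v_{\ell(t)-1}}_{\text{weights}\ \leq\ m}
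  \to v_{\ell(t)} \to
  \underbrace{v_{\ell(t)+1} \to \cdots}_{\text{weights}\ >\ n}
\]
Each such requirement is monotone in $m$ and in $n$. However, consecutive
requirements overlap: the bound $m$ for $t+1$ is known when the bound $n$ for $t$
is chosen. In an arbitrary model we can thus choose a path on which no weight
fits between two consecutive targets, and on this path the links are exact.
An ordinary alternation of fixed points then expresses that the traces along the
links have ordinal heights. This last step raises the complexity to the second
level of the analytical hierarchy.

Our results are the following.
\begin{itemize}
  \item Satisfiability for the countdown $\mu$-calculus is $\Sigma^1_2$-complete.
  For every limit ordinal $\lambda$, hardness holds for scalar formulas with the
  single bound $\lambda$ and two nested countdown operators
  (\autoref{thm:main}).
  \item Validity is $\Pi^1_2$-complete. Hence neither cyclic proofs nor
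  well-founded proofs with an $\omega$-rule can axiomatise the calculus
  (\autoref{cor:validity}).
  \item Satisfiability remains $\Sigma^1_2$-complete over deterministic systems
  (\autoref{thm:det}).
  \item When all operators are bounded by $\omega$, satisfiability is
  $\Sigma^1_1$-complete (\autoref{thm:bounded}).
\end{itemize}

\paragraph*{Structure of the paper.}
\autoref{sec:countdown} recalls the calculus and derives quantifiers over
thresholds. \autoref{sec:link} introduces link systems, from which we reduce.
\autoref{sec:annotation} contains the central construction, relating runs of link
systems to models. The main theorem is proved in \autoref{sec:main}, and two
variants in \autoref{sec:variants}. \autoref{sec:related} compares our results
with earlier ones, and \autoref{sec:conclusion} lists the cases that remain open.

\section{Countdown Operators and Thresholds} \label{sec:countdown}

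\subsection{Preliminaries}
A \emph{transition system} over a finite set of actions is a set $W$ of states
with a binary relation $\to_a$ for each action $a$. For a monotone function
$F\colon \mathcal{P}W \to \mathcal{P}W$ and an ordinal $\alpha$, put
\[
  F^\alpha_\mu := \bigcup_{\beta<\alpha} F(F^\beta_\mu),
  \qquad
  F^\alpha_\nu := \bigcap_{\beta<\alpha} F(F^\beta_\nu),
\]
where the empty intersection is $W$. These sequences stabilise at the least and
the greatest fixed point of $F$, which we write $F^\infty_\mu$ and
$F^\infty_\nu$.

\begin{defi}[countdown $\mu$-calculus~\cite{KK22}]
  \emph{Scalar formulas} are generated by
  \[
    \varphi ::= \top \mid \bot \mid x \mid \varphi \lor \varphi \mid
    \varphi \land \varphi \mid \langle a\rangle\varphi \mid [a]\varphi \mid
    \mu^\alpha x.\varphi \mid \nu^\alpha x.\varphi,
  \]
  where $\alpha$ is an ordinal or $\infty$. If $F$ is the function of $x$
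  defined by $\varphi$, then $\mu^\alpha x.\varphi$ denotes $F^\alpha_\mu$ and
  $\nu^\alpha x.\varphi$ denotes $F^\alpha_\nu$. The other connectives have their
  usual meaning, and we omit the superscript $\infty$. An operator with
  $\alpha \neq \infty$ is a \emph{countdown operator} with \emph{bound} $\alpha$.
  The \emph{countdown depth} of a formula is the largest number of countdown
  operators on a branch of its syntax tree.
\end{defi}

The full calculus also iterates tuples of formulas simultaneously. Our lower
bounds use only scalar formulas, and our upper bounds apply to tuples without
change. Sentences are closed under negation by duality. A sentence is
\emph{satisfiable} if it holds at some state of some system. In the decision
problem, bounds are named by the elements of a fixed computable well-order of type
greater than $\omega$. Hardness refers to computable many-one reductions, and
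$\Sigma^1_k$, $\Pi^1_k$ are the lightface classes.

We use propositions $p_1, p_2, \dots$ as abbreviations. Two actions $e, f$ are
reserved for this purpose; $p_i$ stands for
$\langle e\rangle^i\langle f\rangle\top$ and $\neg p_i$ for its dual. Any labelling
of states by propositions is realised by attaching to each state a new $e$-chain
with $f$-loops at suitable places. We leave these chains implicit. Apart from $e$
and $f$, the main construction needs two actions, $a$ and $r$. We write
$\Box := [a]$ and $\Diamond := \langle a\rangle$, and, with a fresh variable $u$,
\[
  \AG\,\psi := \nu u.(\psi \land \Box u),
  \qquad
  \AU{\psi}{\chi} := \mu u.\big(\chi \lor (\psi \land \Box u)\big).
\]
If a state satisfies $\AU{\psi}{\chi}$, then every infinite $a$-path from it has a
position satisfying $\chi$ such that all earlier positions satisfy $\psi$.

\subsection{Threshold Quantifiers}
We fix a limit ordinal $\lambda>0$; the main case is $\lambda=\omega$. We also fix
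a proposition $\rul$, whose states we call \emph{ruler states}.

\begin{defi}[weight]
  The \emph{weight} of a state $v$ is
  \[
    \wt(v) := \sup\{\wt(w)+1 \mid v \to_r w \text{ and $w$ is a ruler state}\}.
  \]
  If there is an infinite $r$-path from $v$ that continues through ruler states,
  we put $\wt(v) := \infty$, which exceeds every ordinal.
\end{defi}
Thus $\wt(v)>\beta$ holds exactly when $v$ has an $r$-successor that is a ruler
state of weight at least $\beta$.

\begin{defi}[threshold quantifiers]
  For variables $n$ and $m$, we abbreviate
  \[
    (\wt>n) := \langle r\rangle(\rul \land n),
    \qquad
    (\wt\leq m) := [r](\neg\rul \lor m).
  \]
  If $n$ occurs free in $\psi$ only within $(\wt>n)$, and $m$ occurs free in
  $\chi$ only within $(\wt\leq m)$, we put
  \begin{align*}
    \forall n.\psi &:= \nu^\lambda n.\big((\rul \land (\wt>n)) \lor (\neg\rul \land \psi)\big),\\
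    \exists m.\chi &:= \mu^\lambda m.\big((\rul \land (\wt\leq m)) \lor (\neg\rul \land \chi)\big).
  \end{align*}
\end{defi}

The next lemma lets us read $n$ and $m$ as ordinals.

\begin{lem} \label{lem:threshold}
  Fix a valuation of the other variables, and let $v$ be a state that is not a
  ruler state.
  \begin{enumerate}
    \item $v$ satisfies $\forall n.\psi$ if and only if, for every
    $\beta<\lambda$, it satisfies $\psi$ with $(\wt>n)$ interpreted as
    $\{w \mid \wt(w)>\beta\}$.
    \item $v$ satisfies $\exists m.\chi$ if and only if, for some
    $\beta<\lambda$, it satisfies $\chi$ with $(\wt\leq m)$ interpreted as
    $\{w \mid \wt(w)\leq\beta\}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $X_\beta$ be the approximants of the operator defining $\forall n.\psi$. We
  show by induction on $\beta$ that a ruler state belongs to $X_\beta$ if and only
  if its weight is at least $\beta$. Note that this statement for $\beta$ implies
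  that $(\wt>n)$ denotes $\{w \mid \wt(w)>\beta\}$ when $n$ denotes $X_\beta$.
  By the induction hypothesis, a ruler state $w$ therefore belongs to $X_\beta$
  if and only if $\wt(w)>\gamma$ for all $\gamma<\beta$, as required.

  Now $v \in X_\lambda$ holds if and only if, for each $\beta<\lambda$, the state
  $v$ satisfies $\psi$ with $n$ denoting $X_\beta$. Since $\psi$ depends on $n$
  only through $(\wt>n)$, this proves (1). The proof of (2) is dual: the ruler
  states in the $\beta$-th approximant are those of weight less than $\beta$.
\end{proof}

\section{Link Systems} \label{sec:link}
In this section we present computations as infinite words with links, and equip
them with traces. No formulas are involved yet.

\subsection{Runs and Traces}

\begin{defi}[link system]
  A \emph{link system} $\sys = (\Sigma, s, \Fr, H, V)$ consists of a finite
  alphabet $\Sigma$, a set $\Fr \subseteq \Sigma$, a \emph{start letter}
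  $s \in \Fr$, and relations $H, V \subseteq \Sigma\times\Sigma$. A position $t$ of
  a word $c = c_0c_1\cdots$ is \emph{fresh} if $c_t \in \Fr$, and \emph{linked}
  otherwise. The word is a \emph{run} if
  \begin{itemize}
    \item $s$ occurs at position $0$ and nowhere else, and position $1$ is fresh;
    \item there are infinitely many linked positions, which we enumerate as
    $\ell(0)<\ell(1)<\cdots$;
    \item $(c_t,c_{t+1}) \in H$ and $(c_t,c_{\ell(t)}) \in V$ for every
    $t \in \nat$.
  \end{itemize}
\end{defi}
Since the first two positions of a run are fresh, we have $\ell(t) \geq t+2$.

\begin{exa}[triangle] \label{eg:triangle}
  Let $\Sigma := \{s,\md,\pen,\last\}$ and $\Fr := \{s,\last\}$, and define
  \begin{align*}
    H &:= \{(c,c') \mid c' \neq s, \text{ and } c \in \{s,\pen\} \Leftrightarrow c'=\last\},\\
    V &:= \{(c,c') \mid c=\last \Leftrightarrow c'=\pen\}.
  \end{align*}
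  The only run is
  \[
    s\ \last \;\mid\; \md\ \pen\ \last \;\mid\; \md\ \md\ \pen\ \last \;\mid\; \cdots,
  \]
  where the bars separate \emph{rows}. Row $i$ has $i+2$ positions, which we name
  $(i,0),\dots,(i,i+1)$, and $\ell$ maps $(i,j)$ to $(i+1,j)$.

  Indeed, row $0$ is forced by $H$. Suppose that rows $0,\dots,i$ are as shown.
  The next $i+2$ linked positions are the images of row $i$, so by $V$ they carry
  the letters $\md,\dots,\md,\pen$. By $H$, a position after row $0$ is fresh
  exactly when it directly follows $\pen$. Hence these $i+2$ positions come
  immediately after row $i$ and are followed by $\last$.
\end{exa}

\begin{defi}[trace graph]
  A \emph{trace structure} for $\sys$ is a pair of sets
  $\Src, \Tgt \subseteq \Sigma$. The \emph{trace graph} of a run $c$ has the
  positions as nodes, and the following edges:
  \begin{itemize}
    \item a non-progressing edge $t \to \ell(t)$ for each $t$;
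    \item a \emph{progressing} edge $t \to t'$ whenever $c_t \in \Src$ and $t'$ is
    the least position after $t$ with $c_{t'} \in \Tgt$.
  \end{itemize}
  The run is \emph{non-progressing} if no path in its trace graph has infinitely
  many progressing edges.
\end{defi}

A non-progressing run is thus the analogue of a path that violates the GTC. The
following lemma is the height argument of~\cite[Sec.~4.4]{Kori26} in our setting.

\begin{lem} \label{lem:height}
  A run is non-progressing if and only if there is a function $h$ from positions
  to ordinals such that $h(\ell(t)) \leq h(t)$ for every $t$, and $h(t')<h(t)$ for
  every progressing edge $t \to t'$.
\end{lem}
\begin{proof}
  Given such an $h$, a path with infinitely many progressing edges would yield an
  infinite descending sequence of ordinals.

  Conversely, write $t \succ t'$ if there is a path from $t$ to $t'$ whose last
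  edge, and no other, is progressing. In a non-progressing run there is no
  infinite chain $t_0 \succ t_1 \succ \cdots$, so we can define
  $h(t) := \sup\{h(t')+1 \mid t \succ t'\}$. A progressing edge $t \to t'$ gives
  $t \succ t'$, and $\ell(t) \succ t'$ implies $t \succ t'$. The two inequalities
  follow.
\end{proof}

\begin{exa}
  Consider \autoref{eg:triangle}. With $\Src=\{\pen\}$ and $\Tgt=\{\last\}$, the
  path $(1,1)\to(1,2)\to(2,2)\to(2,3)\to\cdots$ has infinitely many progressing
  edges. With $\Src=\{\last\}$ and $\Tgt=\{\md\}$, the run is non-progressing: take
  $h=1$ on the positions carrying $\last$ and $h=0$ elsewhere.
\end{exa}

\subsection{Hardness for Link Systems}
By a \emph{machine} we mean a Turing machine on cells $0,1,2,\dots$ that starts at
cell $0$ of the blank tape, never stops, and never moves off the tape. Each step
may depend on a nondeterministic bit, except for the first one. The
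\emph{content} of a cell is its symbol, together with the state if the head is
there. The next lemma is the usual simulation of machines by tilings; we give its
proof in \autoref{ap:machine}.

\begin{lem} \label{lem:machine}
  From a machine one can compute a link system, with a map from letters to
  contents, that has the following properties.
  \begin{enumerate}
    \item Every run has the rows and the links of \autoref{eg:triangle}.
    \item For every run there is a computation, and for every computation there is
    a run, such that the letter at $(i,j)$ is mapped to the content of cell $j$
    at time $i$, for all $j \leq i+1$.
  \end{enumerate}
\end{lem}

\begin{prop} \label{prop:hard}
  \begin{enumerate}
    \item It is $\Sigma^1_2$-hard to decide whether a link system with a trace
    structure has a non-progressing run.
    \item It is $\Sigma^1_1$-hard to decide whether a link system has a run in
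    which letters from a given set $\Acc$ occur infinitely often.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) Let $A \subseteq \nat$ be $\Sigma^1_2$. By the normal form for $\Pi^1_1$
  sets (see~\cite{Mos09}), there is a decidable predicate $P$ such that $q \in A$
  if and only if, for some $X \in 2^\nat$, the tree
  \[
    T_{q,X} := \{\sigma \in \nat^{<\omega} \mid
    P(q, X{\restriction}k, \sigma{\restriction}k) \text{ for all } k \leq |\sigma|\}
  \]
  has no infinite branch. Fix a computable enumeration $\sigma_0,\sigma_1,\dots$ of
  $\nat^{<\omega}$, without repetitions, in which every sequence comes after its
  proper prefixes. Then $|\sigma_k| \leq k$.

  Given $q$, we construct a machine that has a work track and a second track for
  two marks, \emph{source} and \emph{target}. It runs in stages $k=1,2,\dots$. In
  stage $k$ it guesses the $k$-th bit of $X$ and decides whether
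  $\sigma_k \in T_{q,X}$. If so, let $\sigma_j$ be the parent of $\sigma_k$, so that
  $j<k$. The machine writes the target mark on cell $k$, writes the source mark on
  cell $j$, erases the source mark, and erases the target mark, in this order.
  Every stage terminates, and every $X$ is guessed by some computation.

  Apply \autoref{lem:machine}, and let $\Src$ and $\Tgt$ be the sets of letters
  whose content bears the source and the target mark, respectively. Consider a
  run, whose computation guesses $X$. Any row with a source mark has exactly one
  target mark, further to the right. Hence every progressing edge has the form
  $(i,j) \to (i,k)$, where $\sigma_k \in T_{q,X}$ is a child of $\sigma_j$ and time
  $i$ belongs to stage $k$. Moreover, each such pair $j,k$ has at least one edge.

  Non-progressing edges stay in one column. A path with infinitely many
  progressing edges therefore yields an infinite branch of $T_{q,X}$. Conversely,
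  the nodes of an infinite branch are treated in increasing stages, so their
  edges can be joined into one path by non-progressing edges. Thus the run is
  non-progressing if and only if $T_{q,X}$ has no infinite branch, and such a run
  exists if and only if $q \in A$.

  (2) Harel~\cite{Har86} proved that it is $\Sigma^1_1$-complete to decide whether
  a nondeterministic Turing machine has a computation on the blank tape that
  enters a given state infinitely often. We bring the machine into the form above,
  replacing termination by an idle loop, and apply \autoref{lem:machine}. The set
  $\Acc$ consists of the letters whose content includes the given state.
\end{proof}

\section{Ordinal Annotations of Runs} \label{sec:annotation}
Throughout this section we fix a link system $\sys=(\Sigma,s,\Fr,H,V)$. We define
a formula that follows one link. We then show that it holds in the annotated
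unfolding of a run, and that a run can be recovered from any system in which it
holds everywhere.

\subsection{The Link Formula}
We first add two counters modulo $3$ to the letters. Let
$D := \Sigma\times\mathbb{Z}_3\times\mathbb{Z}_3$. The \emph{decoration} of a
position $t$ in a word $c$ is
\[
  d_t := (c_t,\ t \bmod 3,\ k \bmod 3),
\]
where $k$ is the number of linked positions before $t$. In a run, $d_0$ is
$d_\star := (s,0,0)$, and the third component of $d_{\ell(t)}$ is $t \bmod 3$. For
$d=(c,i,j) \in D$, define subsets of $D$ as follows.
\begin{itemize}
  \item $H(d)$ consists of the triples $(c',i+1,j')$ such that $(c,c') \in H$,
  $c' \neq s$, and $c' \in \Fr$ in case $c=s$. Here $j'=j$ if $c \in \Fr$, and
  $j'=j+1$ otherwise.
  \item $V(d)$ consists of the triples $(c',i',i)$ such that $(c,c') \in V$ and
  $c' \notin \Fr$.
\end{itemize}

We take one proposition for each element of $D$. As a formula, $d \in D$ says that
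its own proposition holds and the others do not. A subset of $D$ stands for the
disjunction of its elements, and a subset of $\Sigma$ for the disjunction of the
triples whose first component lies in it. The local constraints are expressed by
\[
  \Inv := \neg\rul \land \Diamond\top \land \bigvee_{d \in D}\big(d \land \Box H(d)\big).
\]
Suppose that a state satisfies $d_\star \land \AG\,\Inv$. Along any infinite
$a$-path from it, the labels are the decorations of a word that satisfies $H$, has
$s$ only at position $0$, and is fresh at position $1$. Only the conditions on
$\ell$ remain to be enforced.

\begin{defi}[link formula]
  For $d \in D$ and a variable $y$, let
  \[
    \Link_d(y) := \exists m.\,\Box\,\forall n.\,\Diamond\,
    \AU{\low_d}{\big(V(d) \land y \land \Box\,\AG(\Fr \lor (\wt>n))\big)},
  \]
  where $\low_d := \Fr$ if $d=d_\star$, and $\low_d := \Fr \lor (\wt\leq m)$
  otherwise.
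\end{defi}
This formula is scalar and has countdown depth two. For a set $Y$ of states, we
write $\Link_d(Y)$ for its interpretation when $y$ denotes $Y$.

\subsection{The Annotated Unfolding}
The following construction resembles the annotated graphs
of~\cite[Sec.~4.3]{Kori26}. A state is a position of the run together with an
annotation of the links issued so far, and its successors range over all
compatible annotations of the next link.

\begin{defi}[annotated unfolding]
  For a run $c$, the system $c^\lambda$ has two kinds of states.
  \begin{itemize}
    \item Its \emph{main states} are the finite non-decreasing sequences
    $\kappa=(\kappa_0,\dots,\kappa_{t-1})$ of ordinals below $\lambda$. We call $t$
    the \emph{depth} of $\kappa$. The state is labelled by $d_t$, and its
    $a$-successors are its extensions of depth $t+1$.
    \item Its ruler states are the ordinals $\beta<\lambda$, with
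    $\beta \to_r \gamma$ for all $\gamma<\beta$.
  \end{itemize}
  A main state $\kappa$ of depth $\ell(j)$ has an $r$-edge to every ruler state
  $\gamma<\kappa_j$. The \emph{root} is the empty sequence.
\end{defi}
The entry $\kappa_j$ exists because $j<\ell(j)$. The ruler state $\beta$ has weight
$\beta$, and so a main state $\kappa$ of depth $\ell(j)$ has weight $\kappa_j$.

\begin{lem} \label{lem:unfolding}
  Let $\kappa$ be a main state of $c^\lambda$ of depth $t$. Then $\kappa$ satisfies
  $\Inv$. If $Y$ contains all main states of depth $\ell(t)$, then $\kappa$
  satisfies $\Link_{d_t}(Y)$.
\end{lem}
\begin{proof}
  The first claim holds because $d_{t+1} \in H(d_t)$. For the second we use
  \autoref{lem:threshold}. Take $m := \kappa_{t-1}$, or $m := 0$ if $t=0$. Let an
  arbitrary next entry $\kappa_t$ and an arbitrary $n<\lambda$ be given. Choose
  $\kappa_{t+1} := \max(\kappa_t,n+1)$, which is below $\lambda$ since $\lambda$ is
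  a limit ordinal.

  Consider any main state that extends $(\kappa_0,\dots,\kappa_{t+1})$, possibly
  trivially, and whose depth is a linked position $\ell(j)$.
  \begin{itemize}
    \item If $j<t$, then $t>0$, so $d_t \neq d_\star$. The weight of the state is
    $\kappa_j \leq m$.
    \item If $j=t$, then the state belongs to $Y$, and its label is in $V(d_t)$.
    \item If $j>t$, then its weight is at least $\kappa_{t+1}>n$.
  \end{itemize}
  States of all other depths satisfy $\Fr$. As $\ell(t) \geq t+2$, the
  until-formula holds at $(\kappa_0,\dots,\kappa_{t+1})$, and on every path it is
  fulfilled at depth $\ell(t)$.
\end{proof}

\subsection{Recovering a Run}
In an arbitrary system, different paths may carry different words, and the
weights need not be monotone or even ordinals. We show that one path still carries
a run. We call a state \emph{reachable} if it can be reached from $v_0$ by
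$a$-edges, and we write $d(v)$ for its label.

\begin{lem} \label{lem:recover}
  Let $v_0$ be a state satisfying $d_\star \land \AG\,\Inv$. Suppose that each
  reachable state $v$ satisfies $\Link_{d(v)}(Y_v)$ for some set $Y_v$. Then there
  is an infinite $a$-path $v_0v_1\cdots$ whose labels are the decorations of a run,
  and such that $v_{\ell(t)} \in Y_{v_t}$ for all $t$.
\end{lem}
\begin{proof}
  No reachable state is a ruler state, so \autoref{lem:threshold} applies. For each
  reachable $v$, fix a witness $m(v)<\lambda$ for the outer quantifier of
  $\Link_{d(v)}(Y_v)$.

  Let $v_1$ be any $a$-successor of $v_0$. Suppose that $v_0,\dots,v_{t+1}$ have
  been chosen, and put
  \[
    n_t := \max\{m(v_0),\dots,m(v_{t+1})\} < \lambda.
  \]
  Since $v_{t+1}$ is a successor of $v_t$, it satisfies the subformula beginning
  with $\forall n$ in the link formula of $v_t$. We instantiate $n$ by $n_t$. This
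  gives a successor $v_{t+2}$ that satisfies the until-formula of
  $\Link_{d(v_t)}$ with $m=m(v_t)$, $n=n_t$ and $y=Y_{v_t}$.

  Let $c$ be the word whose decorations label the resulting path. For each $t$,
  the until-formula provides a position $p_t \geq t+2$ with the following
  properties.
  \begin{enumerate}
    \item[(a)] $d(v_{p_t}) \in V(d(v_t))$ and $v_{p_t} \in Y_{v_t}$.
    \item[(b)] Every linked position $k$ with $t+2 \leq k<p_t$ satisfies
    $\wt(v_k) \leq m(v_t)$. If $t=0$, there is no such position.
    \item[(c)] Every linked position $k>p_t$ satisfies $\wt(v_k)>n_t$.
  \end{enumerate}
  By (a), each $p_t$ is linked. There are therefore infinitely many linked
  positions, and $p_t=\ell(j_t)$ for some $j_t$. The counters in (a) give
  $j_t \equiv t \pmod 3$. It suffices to prove $j_t=t$, since (a) then gives both
  the condition on $V$ and $v_{\ell(t)} \in Y_{v_t}$.

  Positions $0$ and $1$ are fresh, so $j_0=0$ by (b). We claim that no linked
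  position $k$ lies strictly between $p_t$ and $p_{t+1}$.

  If $p_t<k<p_{t+1}$, then $k \geq t+3$. By (c) for $t$ and (b) for $t+1$,
  \[
    \wt(v_k) > n_t \geq m(v_{t+1}) \geq \wt(v_k),
  \]
  which is impossible. If $p_{t+1}<k<p_t$, then $k \geq t+2$. By (c) for $t+1$ and
  (b) for $t$,
  \[
    \wt(v_k) > n_{t+1} \geq m(v_t) \geq \wt(v_k),
  \]
  which is again impossible.

  Hence $j_{t+1}-j_t \in \{-1,0,1\}$. This difference is congruent to $1$ modulo
  $3$, so $j_{t+1}=j_t+1$, and $j_t=t$ follows by induction.
\end{proof}

\section{The Complexity of Satisfiability} \label{sec:main}

\subsection{Expressing the Trace Condition}
We now fix a trace structure $(\Src,\Tgt)$ for $\sys$. For $d=(c,i,j) \in D$, let
\[
  \Jump_d(z) := \Box\,\nu u.\big((\Tgt \land z) \lor ((\Sigma\setminus\Tgt) \land \Box u)\big)
\]
if $c \in \Src$, and $\Jump_d(z) := \top$ otherwise. The first formula says that,
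on every path, $z$ holds at the next state with a letter in $\Tgt$, if there is
one. We define
\begin{align*}
  B(z,y) &:= \bigvee_{d \in D}\big(d \land \Link_d(y) \land \Jump_d(z)\big),\\
  \Phi &:= d_\star \land \AG\big(\Inv \land \mu z.\nu y.B(z,y)\big).
\end{align*}
The variable $y$ follows non-progressing edges, and $z$ follows progressing ones.
The approximants of $z$ play the role of the heights in \autoref{lem:height}.

\begin{prop} \label{prop:reduction}
  The sentence $\Phi$ is satisfiable if and only if $\sys$ has a non-progressing
  run.
\end{prop}
\begin{proof}
  In a given system, let $G(Z)$ be the greatest fixed point of $B(Z,-)$, and let
  $Z_\alpha := G^\alpha_\mu$. Then $Z_\alpha=\bigcup_{\beta<\alpha}G(Z_\beta)$, and
  $\mu z.\nu y.B(z,y)$ denotes the union of all the sets $G(Z_\alpha)$.

  Suppose that $v_0$ satisfies $\Phi$. For a reachable state $v$, let $\rho(v)$ be
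  the least $\alpha$ with $v \in G(Z_\alpha)$, and put $Y_v := G(Z_{\rho(v)})$. Since
  $Y_v=B(Z_{\rho(v)},Y_v)$, the state $v$ satisfies
  \[
    \Link_{d(v)}(Y_v) \land \Jump_{d(v)}(Z_{\rho(v)}).
  \]
  Let $v_0v_1\cdots$ be the path given by \autoref{lem:recover}, and put
  $h(t) := \rho(v_t)$. From $v_{\ell(t)} \in Y_{v_t}$ we obtain
  $h(\ell(t)) \leq h(t)$. For a progressing edge $t \to t'$, the second conjunct
  gives $v_{t'} \in Z_{h(t)}$, and so $h(t')<h(t)$. By \autoref{lem:height}, the run
  on this path is non-progressing.

  Conversely, let $c$ be a non-progressing run, with $h$ as in
  \autoref{lem:height}. In $c^\lambda$, let $W_\alpha$ be the set of main states
  whose depth $t$ satisfies $h(t) \leq \alpha$. We prove
  $W_\alpha \subseteq G(Z_\alpha)$ by induction on $\alpha$.

  Let $\kappa \in W_\alpha$ have depth $t$. All main states of depth $\ell(t)$ are
  in $W_\alpha$, so $\kappa$ satisfies $\Link_{d_t}(W_\alpha)$ by
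  \autoref{lem:unfolding}. If there is a progressing edge $t \to t'$, then
  $h(t')<\alpha$. By the induction hypothesis, all main states of depth $t'$ then
  lie in $G(Z_{h(t')}) \subseteq Z_\alpha$, and $\kappa$ satisfies
  $\Jump_{d_t}(Z_\alpha)$. If there is no such edge, this formula holds trivially.
  Thus $W_\alpha \subseteq B(Z_\alpha,W_\alpha)$, which implies
  $W_\alpha \subseteq G(Z_\alpha)$.

  Every main state therefore satisfies $\mu z.\nu y.B(z,y)$. It also satisfies
  $\Inv$, so the root satisfies $\Phi$.
\end{proof}

\subsection{Completeness for $\Sigma^1_2$}
The upper bound is a standard absoluteness argument.

\begin{lem} \label{lem:upper}
  The set of satisfiable sentences of the countdown $\mu$-calculus is
  $\Sigma^1_2$.
\end{lem}
\begin{proof}
  Fix a finite fragment $T$ of ZFC, including extensionality, that suffices to
  define the semantics, to assign order types to well-orders, and to prove that
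  approximants stabilise at the extremal fixed points. Let $N$ be a transitive
  model of $T$. The names of bounds denote the same ordinals inside and outside
  $N$.

  For a system and a valuation in $N$, the denotation of a formula computed in $N$
  is its true denotation. This follows by induction on the formula. For a
  fixed-point operator, an inner induction shows that the approximants agree at
  every ordinal of $N$. If the operator has no bound, its approximants stabilise
  at an ordinal of $N$, and the value there is the true fixed point.

  It follows that $\varphi$ is satisfiable if and only if some countable transitive
  model of $T$ satisfies ``$\varphi$ is satisfiable''. For the only-if part, use
  reflection, the L\"owenheim--Skolem theorem and the Mostowski collapse. The
  latter condition asserts that there is a well-founded relation on $\nat$
  satisfying a first-order sentence computable from $\varphi$. Well-foundedness is
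  $\Pi^1_1$ and satisfaction is $\Delta^1_1$, so the condition is $\Sigma^1_2$.
\end{proof}

\begin{thm} \label{thm:main}
  Satisfiability for the countdown $\mu$-calculus is $\Sigma^1_2$-complete, and in
  particular undecidable. For every limit ordinal $\lambda>0$, it is
  $\Sigma^1_2$-hard already for scalar sentences of countdown depth two in which
  all countdown operators have the bound $\lambda$.
\end{thm}
\begin{proof}
  The sentence $\Phi$ has the stated form. It is computable from the link system
  and its trace structure, with $\lambda$ treated as a symbol. Hardness thus follows
  from \autoref{prop:hard}(1) and \autoref{prop:reduction}. Taking
  $\lambda=\omega$ and applying \autoref{lem:upper} gives completeness.
\end{proof}

\begin{cor} \label{cor:validity}
  Validity for the countdown $\mu$-calculus is $\Pi^1_2$-complete. Consequently, no
  proof system whose theorems form a $\Pi^1_1$ set is sound and complete for it.
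\end{cor}
\begin{proof}
  Sentences are effectively closed under negation, and a $\Pi^1_2$-complete set is
  not $\Pi^1_1$.
\end{proof}
This excludes finite and cyclic proofs with a decidable correctness condition. It
also excludes well-founded proofs over finite sequents built from computably
presented rules with countably many premises, such as an $\omega$-rule for
$\nu^\omega$.

\section{Variants} \label{sec:variants}
In this section we take $\lambda=\omega$. We show that undecidability depends
neither on infinite branching nor on the presence of ordinary fixed points.

\subsection{For Deterministic Systems}
A system is \emph{deterministic} if every state has at most one successor for each
action.

\begin{thm} \label{thm:det}
  Satisfiability over deterministic systems is $\Sigma^1_2$-complete. Hardness
  holds for scalar sentences of countdown depth two with the single bound
  $\omega$.
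\end{thm}
\begin{proof}
  The proof of \autoref{lem:upper} applies unchanged. For hardness, take a new
  action $b$, and obtain $\Phi'$ from $\Phi$ by recursively replacing
  \[
    \Diamond\psi \ \text{ by } \ \mu u.(\langle a\rangle\psi \lor \langle b\rangle u),
    \qquad
    \Box\psi \ \text{ by } \ \nu u.([a]\psi \land [b]u).
  \]
  The countdown depth does not change. A state satisfies $\Phi'$ exactly when it
  satisfies $\Phi$ after $\to_a$ is replaced by the composite relation
  $\to_b^*\,\to_a$. So if $\Phi'$ is satisfiable, there is a non-progressing run.

  Conversely, let $c$ be a non-progressing run. We modify $c^\omega$ in two ways.
  First, we replace the $a$-edges leaving each main state by an infinite $b$-chain
  of new states, the $i$-th of which has a single $a$-edge to the $i$-th former
  successor. Secondly, among the finitely many $r$-edges leaving a state, we keep
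  only the one with the largest target. The result is deterministic. The composite
  relation on main states is the former $\to_a$, and all weights are unchanged.
  The proofs of \autoref{lem:unfolding} and \autoref{prop:reduction} use
  $r$-edges only through weights, so the root satisfies $\Phi'$.
\end{proof}

\subsection{For Finitely Bounded Formulas}
Call a formula \emph{finitely bounded} if each of its fixed-point operators has the
bound $\omega$. Such formulas are those of the ordinary $\mu$-calculus under the
bounded semantics of~\cite{HKR22}, with bound $\omega$.

\begin{thm} \label{thm:bounded}
  Satisfiability for finitely bounded sentences is $\Sigma^1_1$-complete.
\end{thm}
\begin{proof}
  A finitely bounded sentence unfolds effectively into a modal formula with
  countable conjunctions and disjunctions. By the L\"owenheim--Skolem theorem for
  $L_{\omega_1\omega}$, it has a countable model if it has any. Satisfiability thus
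  asserts the existence of a system on $\nat$, together with an assignment of sets
  of states to the subformulas of the unfolding, that obeys the semantic clauses
  and makes the whole formula true somewhere. This condition is $\Sigma^1_1$.

  For hardness, take a link system and a set $\Acc$ as in \autoref{prop:hard}(2),
  and let
  \[
    \Psi := d_\star \land \AG\Big(\Inv \land \AU{\top}{\Acc} \land
    \bigvee_{d \in D}\big(d \land \Link_d(\top)\big)\Big).
  \]
  Let $\Psi^\omega$ be obtained by giving the bound $\omega$ to every operator
  $\AG$ and every until-operator, including those in the link formulas. This does
  not change the meaning of $\AG$, whose $k$-th approximant says that its argument
  holds at all states reachable in fewer than $k$ steps. It can only strengthen an
  until-formula. Hence $\Psi^\omega$ implies $\Psi$.

  If $\Psi^\omega$ is satisfiable, \autoref{lem:recover} gives a path carrying a
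  run. Every state on the path satisfies $\AU{\top}{\Acc}$, so the run contains
  infinitely many letters from $\Acc$.

  Conversely, let $c$ be such a run. By \autoref{lem:unfolding}, the root of
  $c^\omega$ satisfies $\Psi$. Each until-formula used in verifying this is
  fulfilled at the same depth on all paths: at $\ell(t)$ in a link formula, and at
  the next position with a letter in $\Acc$ otherwise. It therefore holds at a
  finite approximant, and the root satisfies $\Psi^\omega$.
\end{proof}

\section{Related Work} \label{sec:related}

\hspace*{\parindent}
\emph{a) Countdown and bounded calculi}:
The closest work is that of Ko{\l}odziejski and Klin~\cite{KK22}, whose conjecture
\autoref{thm:main} refutes. They show that tuples add expressive power and that the
hierarchy given by nesting countdown operators is strict. Our lower bound holds in
the scalar fragment at the second level of that hierarchy. Their decidable case,
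in which only least fixed points are bounded, rests on the finite model property
of the ordinary calculus. Our link formula bounds a greatest fixed point as well,
and has no finite models. Hella, Kuusisto and R\"onnholm~\cite{HKR22} study the
semantics in which all operators have one common bound.

\emph{b) Ordinal annotations}:
Annotating fixed points with ordinals is a long-standing
technique~\cite{SE89,SD03}. Kori~\cite{Kori26} also passes to a graph
of all compatible annotations, and we use her height function of a non-progressing path.
Our unfolding is not literally an instance of her construction, because we also
impose an order on the annotations of different links. Its purpose also differs:
her annotations make a graph well-founded, whereas ours make individual traces
identifiable by a formula. Work on closure ordinals~\cite{ABL25,NPS26} asks how far
a least fixed point must be iterated. It concerns a single iteration index, and
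there decidability results are available~\cite{NPS26}.

\emph{c) Logics of unboundedness}:
Quantifiers over thresholds that are used monotonically appear in the asymptotic
monadic second-order logic of Blumensath, Carton and Colcombet~\cite{BCC14}. The
idea of recovering an exact count from quantities of widely different sizes is
central to the undecidability of MSO+U, proved by Boja\'nczyk, Parys and
Toru\'nczyk~\cite{BPT16}. That proof quantifies over sets of positions.
\autoref{lem:recover} relies instead on the branching of the model and on
overlapping threshold quantifiers. By contrast, weak MSO+U remains decidable on
infinite trees even with path quantifiers~\cite{Boj14}.

\emph{d) Logics with exact comparison}:
Modal logic with inflationary fixed points is highly undecidable, since it can
compare the heights of well-founded trees~\cite{DGK04}. Temporal logics with
registers encode computations by linking positions that carry equal data
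values~\cite{DL09}. Our weights play the role of such data values, although no
formula that we use tests two weights for equality.

\section{Conclusion} \label{sec:conclusion}
We have shown that satisfiability for the countdown $\mu$-calculus is
$\Sigma^1_2$-complete, and that it is $\Sigma^1_1$-complete when all operators are
bounded by $\omega$. Both lower bounds come from one formula with two nested
countdown operators. It holds in the annotated unfolding of every run, and it
forces an exact run along some path of every model. Ordinal heights of traces
account for the difference between the two complexities.

Our argument does not cover three cases: formulas of countdown depth one, formulas
in which only greatest fixed points are bounded, and satisfiability over infinite
words. The last seems to need a different idea, because \autoref{lem:recover} uses
branching to choose each annotation after the earlier bounds are known.

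\appendix

\section{Omitted Proofs}
\subsection{Proof of \autoref{lem:machine}} \label{ap:machine}
\begin{proof}
  Let $\Gamma$ be the set of contents, extended by a symbol $\triangleright$ for the
  border to the left of cell $0$. Let $\mathsf{b} \in \Gamma$ be the blank symbol
  without the head, and let $g_0$ be the initial content of cell $0$. From the
  machine we compute a function $\delta\colon \Gamma^3\times\{0,1\} \to \Gamma$ that
  gives the next content of a cell from its own content, those of its two
  neighbours, and the nondeterministic bit.

  The letters are the tuples $(g_-,g,g_+,\epsilon,k)$ in
  $\Gamma^3\times\{0,1\}\times\{\md,\pen,\last\}$ such that $g=g_+=\mathsf{b}$ whenever
  $k=\last$, together with the start letter
  $(\triangleright,g_0,\mathsf{b},0,s)$. We call $k$ the \emph{marker} of the letter
  and map the letter to the content $g$. A letter is fresh if its marker is $s$ or
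  $\last$. For letters $c=(g_-,g,g_+,\epsilon,k)$ and
  $c'=(g'_-,g',g'_+,\epsilon',k')$, we define the two relations as follows.
  \begin{itemize}
    \item $(c,c') \in H$ if $(k,k')$ belongs to the relation $H$ of
    \autoref{eg:triangle}, and moreover $g'_-=\triangleright$ when $k=\last$, and
    $(g'_-,g',\epsilon')=(g,g_+,\epsilon)$ when $k\neq\last$.
    \item $(c,c') \in V$ if $(k,k')$ belongs to the relation $V$ of
    \autoref{eg:triangle} and $g'=\delta(g_-,g,g_+,\epsilon)$.
  \end{itemize}
  The markers of a run form the run of \autoref{eg:triangle}, which proves (1).

  For (2), note that in any computation the cells $j \geq i+1$ have content
  $\mathsf{b}$ at time $i$. In a run, $H$ ensures that all letters of row $i$ carry
  the same bit $\epsilon_i$. It also ensures that $g_-$ and $g_+$ are the contents
  of the neighbouring positions in the row, with $\triangleright$ and $\mathsf{b}$
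  at the two ends. Consider the computation determined by the bits $\epsilon_i$.
  Row $0$ lists cells $0$ and $1$ at time $0$. If row $i$ lists cells
  $0,\dots,i+1$ at time $i$, then by $V$ the linked positions of row $i+1$ list the
  same cells at time $i+1$. The remaining position of that row has content
  $\mathsf{b}$, as does cell $i+2$. This proves the claim for runs by induction.

  Conversely, given a computation, we place at $(i,j)$ the contents of cells
  $j-1$, $j$ and $j+1$ at time $i$, the bit used at that time, and the marker from
  \autoref{eg:triangle}. We may take the first bit to be $0$, since the first step
  does not depend on it. The resulting word is a run.
\end{proof}

\end{document}
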